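\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{opt}}
\newcommand{\TSP}{\mathrm{tsp}}
\newcommand{\LP}{\mathrm{lp}}
\newcommand{\Vb}{V_{\mathrm{big}}}
\newcommand{\Vs}{V_{\mathrm{small}}}
\newcommand{\Vl}{V_{\mathrm{left}}}
\newcommand{\Tr}{\T_{\mathrm{round}}}
\newcommand{\Ti}{\T_{\mathrm{ITP}}}

\title{Approximating Unsplittable Capacitated Vehicle Routing:\\ A Short Analysis via a Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacitated vehicle routing problem (CVRP) asks for a cheapest set of tours through a depot that serves given customer demands without overloading the vehicle. In the unsplittable variant, no demand may be shared between tours. For this variant, with possibly asymmetric costs, Zhao and Xiao obtained expected approximation ratios of about $\alpha+1.647$ for general capacity and $\alpha+1.548$ for fixed capacity, where $\alpha$ is the ratio available for the traveling salesman problem. Their proof depends on numerical solutions of large factor-revealing linear programs (LPs). We give a short, self-contained proof of a stronger statement: one deterministic polynomial-time algorithm has ratio $\alpha+\frac{37}{24}<\alpha+1.542$ for every capacity. The algorithm rounds a single configuration LP with the help of a potential function and then partitions a tour. The ratio follows from one estimate of a harmonic sum and needs no computer calculation.
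\end{abstract}

\section{Introduction}\label{sec1}

The capacitated vehicle routing problem (CVRP) of \citet{DR59} is a basic model of distribution from a central depot. A vehicle of capacity $k$ must deliver the demands of $n$ customers, reloading at the depot as needed, and the distance traveled is to be minimized. We study the \emph{unsplittable} version, in which every customer receives a single delivery. The capacity is called \emph{fixed} if $k$ is a constant, and \emph{general} if it is part of the input.

Most guarantees for the CVRP are expressed through the approximation ratio $\alpha$ of the traveling salesman problem (TSP). For symmetric costs, $\alpha$ is slightly below $\frac32$ \citep{KKO23}. The iterated tour partition (ITP) algorithm of \citet{HR85} cuts a TSP tour into pieces that fit into the vehicle, and \citet{AG87} derived from it a ratio of $\alpha+2$ for unsplittable demands. \citet{BTV23} lowered this by a small constant. \citet{FMRS25} refined the cutting procedure, and reached $\alpha+1.75$ by adding a matching step and $\alpha+1+\ln2+\varepsilon$ by rounding a linear program (LP). \citet{EW26} obtained $\alpha+1.659$ with a greedy selection of tours. Most recently, \citet{Wang26} gave a $\frac52$-approximation algorithm for symmetric costs.

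\paragraph{The Asymmetric CVRP.}
Here the cost of traveling between two points may depend on the direction. The asymmetric TSP admits a constant ratio \citep{STV20}, and one may take $\alpha<15$ \citep{Vygen26}. The algorithm of \citet{Wang26} traverses edges of undirected trees in both directions, and its guarantee does not cover this setting.

The main theorem of \citet[Theorem~4]{ZX26} does cover it. It gives expected ratios of about $\alpha+1.647$ for general capacity and $\alpha+1.548$ for fixed capacity. Their Theorem~5 gives deterministic ratios of about $\alpha+1.648$ and $\alpha+1.548$. Their algorithm combines LP rounding, matching, and ITP, and is run over a grid of parameter values. The analysis sorts the optimal tours into $41601$ patterns and bounds the ratio by factor-revealing LPs, which are solved numerically. We know of no other proof of these guarantees for asymmetric costs.

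\subsection{Other Related Work}
Better ratios are known for the unsplittable CVRP in special metrics: $2+\varepsilon$ in the Euclidean plane \citep{GMZ23} and $\frac32+\varepsilon$ on trees \citep{MZ23}. See \citet{ZX26} for a survey that includes splittable and unit demands.

\subsection{Our Contributions}
We prove that the unsplittable CVRP, with asymmetric costs and general capacity, has a deterministic polynomial-time $(\alpha+\frac{37}{24})$-approximation algorithm (Theorem~\ref{thm:main}). Since $\frac{37}{24}<1.542$, this implies all four guarantees above. The proof has two steps. It uses no matching, parameter search, demand discretization, or enumeration of patterns.

\paragraph{Rounding with Prices.}
The ITP bound of \citet{FMRS25} equals the cost of the TSP tour plus a \emph{price} for each customer. Like them, we use an LP over the tours that contain only big customers. We round it one tour at a time. For the customers of the current tour that have not been handled yet, we either buy the tour or pay their prices, whichever is cheaper. The choice between a tour and ITP is thus made locally, and no trade-off between several algorithms is needed. A potential function both selects the next tour and pays for it.

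\paragraph{One Inequality for All Tours.}
The potential of a tour can be bounded in terms of its cost, the total price of its big customers, and their number $m$. The individual demands play no further role, which is why tour patterns disappear. Relative to the cost of the tour, each big customer after the first adds at most $\frac1{24}$ to our estimate of a harmonic sum, and removes $\frac1{24}$ from our estimate of the prices. Hence $m$ cancels as well.

\paragraph{Origins of the Ideas.}
Lemma~\ref{lem:itp} is the $\delta$-tank lemma of \citet{FMRS25}; we include a proof for asymmetric costs. Treating its terms as prices, and comparing with an optimal solution tour by tour, also underlies the work of \citet{Wang26}. The potential is that of \citet{HM89} from cooperative game theory, whose marginal values are the Shapley values. We write it through the multilinear extension of \citet{Owen72}. With infinite prices, our rounding bound becomes the harmonic bound for set cover \citep{Chvatal79}. Taking sets one at a time from a fractional cover under the control of a potential follows \citet{Young95}, and a harmonic potential also drives the local search of \citet{GLL23}. Our contribution is to apply the Hart--Mas-Colell potential to the minimum of tour cost and price, and to bound the result (Lemma~\ref{lem:tour}).

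\subsection{Paper Organization}
Section~\ref{sec2} fixes notation. Section~\ref{sec3} describes tour partitioning, the potential, and the algorithm. Section~\ref{sec4} proves the approximation ratio, and Section~\ref{sec5} closes with two questions.

\section{Preliminaries}\label{sec2}

An instance consists of a set $V$ of $n$ customers, a depot $r\notin V$, and rational costs $c(x,y)\geq0$ on $V\cup\{r\}$ with $c(x,x)=0$ and $c(x,y)\leq c(x,z)+c(z,y)$. Symmetry is never assumed. We divide the demands by $k$, so that the capacity is $1$ and each customer $v$ has a rational demand $d_v\in(0,1]$.

A \emph{tour} is a directed cycle $T=(r,v_1,\ldots,v_\ell,r)$ with $\ell\geq 1$. We write $V(T)$ for its set of customers and $c(T)$ for its cost. It is \emph{feasible} if $\sum_{v\in V(T)}d_v\leq1$. The cost of a set of tours is the sum of their costs. The \emph{trivial} tour $(r,v,r)$ has cost $\rho_v\coloneqq c(r,v)+c(v,r)$. \emph{Shortcutting} a walk means skipping some of its inner vertices, which cannot increase its cost.

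\begin{definition}[\textbf{The Unsplittable CVRP}]
Find a cheapest set of feasible tours whose customer sets partition $V$.
\end{definition}

Let $\OPT$ be the optimal cost, and let $\TSP$ be the least cost of a \emph{TSP tour}, that is, a tour through all customers. A TSP tour $\A$ is \emph{$\alpha$-approximate} if $c(\A)\leq\alpha\cdot\TSP$.

\begin{lemma}\label{lem:lb}
We have $\TSP\leq\OPT$, and $\rho_v\leq c(T)$ for every tour $T$ and every $v\in V(T)$.
\end{lemma}
\begin{proof}
Concatenate the tours of an optimal solution and shortcut the result to a TSP tour. For the second claim, shortcut $T$ to $(r,v,r)$.
\end{proof}

A set function $f$ is \emph{submodular} if $f(X)-f(X\setminus\{v\})\geq f(Y)-f(Y\setminus\{v\})$ whenever $v\in X\subseteq Y$. Nonnegative combinations of submodular functions are submodular. We write $z^+\coloneqq\max\{z,0\}$ and $H_q\coloneqq\sum_{j=1}^q\frac1j$.

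\section{An Algorithm for the Unsplittable CVRP}\label{sec3}

Set $\delta\coloneqq\frac1{13}$. Let $\Vb$ be the set of \emph{big} customers, those with $d_v>\delta$, and let $\Vs\coloneqq V\setminus\Vb$. The \emph{price} of a customer $v$ is
\begin{equation}\label{eq:price}
p_v\coloneqq\frac{d_v+(d_v-\delta)^+}{1-\delta}\,\rho_v=
\begin{cases}
\frac{13}{12}d_v\,\rho_v, & v\in\Vs,\\[3pt]
2\left(\frac{13}{12}d_v-\frac1{24}\right)\rho_v, & v\in\Vb.
\end{cases}
\end{equation}
For $X\subseteq V$, let $p(X)\coloneqq\sum_{v\in X}p_v$.

\subsection{The Iterated Tour Partition Algorithm}

Once a TSP tour has been paid for, any set of customers can be served at its price.

\begin{lemma}[\citet{FMRS25}]\label{lem:itp}
Given a TSP tour $\A$ and a set $X\subseteq V$, one can find in deterministic polynomial time feasible tours that serve $X$ at total cost at most $c(\A)+p(X)$.
\end{lemma}
\begin{proof}
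In the order of $\A$, assign to the customers $v\in X$ consecutive intervals $(a_v,b_v]$ of length $d_v$ on the real line. Choose $\theta\in[0,1-\delta)$ uniformly at random and place \emph{marks} at the points $\theta+i(1-\delta)$, $i\in\mathbb{Z}$. Let $\mu_v$ be the largest mark that is at most $a_v$. The vehicle follows $\A$ and acts as follows at each $v\in X$.
\begin{enumerate}
\item[(i)] If $b_v\leq\mu_v+1$, it serves $v$. Otherwise, $v$ gets a separate trivial tour.
\item[(ii)] Afterwards, if $(a_v,b_v]$ contains a mark, it makes the detour $(v,r,v)$.
\end{enumerate}
The value $\mu_v$ changes from one customer of $X$ to the next only after a detour. So the customers served between two consecutive depot visits share one value $\mu$, and their intervals lie in $[\mu,\mu+1]$. Cutting the walk at the depot and shortcutting therefore gives feasible tours.

Since $a_v-\mu_v$ is uniform on $[0,1-\delta)$, it exceeds $1-d_v$ with probability $\frac{(d_v-\delta)^+}{1-\delta}$. This is the probability of a trivial tour at $v$. A detour at $v$ has probability at most $\frac{d_v}{1-\delta}$. Each costs $\rho_v$, so the expected total cost is at most $c(\A)+p(X)$. The outcome changes only when $\theta$ passes one of the $O(n)$ values $a_v$, $b_v$, $b_v-1$ modulo $1-\delta$. We try one $\theta$ in each of the resulting open subintervals of $[0,1-\delta)$ and keep the best solution.
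\end{proof}

\subsection{The Potential Function}

For $t\in[0,1]$, let $Z_t\subseteq V$ contain each customer independently with probability $t$. The \emph{potential} of a function $f:2^V\to\mathbb{R}$ with $f(\emptyset)=0$ is
\begin{equation}\label{eq:pot}
\Phi_f(U)\coloneqq\int_0^1\mathbb{E}\left[f(U\cap Z_t)\right]\frac{dt}{t},\qquad U\subseteq V.
\end{equation}
It is linear in $f$, and $\Phi_f(\emptyset)=0$. We need three standard properties.

\begin{lemma}\label{lem:pot}
Let $U\subseteq V$ have size $m\geq1$, and let $\bar f_j(U)$ be the average of $f$ over the $j$-element subsets of $U$. Then
\begin{enumerate}
\item[(a)] $\Phi_f(U)=\sum_{j=1}^m\bar f_j(U)/j$;
\item[(b)] $\sum_{v\in U}\bigl(\Phi_f(U)-\Phi_f(U\setminus\{v\})\bigr)=f(U)$;
\item[(c)] if $f$ is submodular, then so is $\Phi_f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), condition on $|U\cap Z_t|=j$ and use the beta integral $\int_0^1\binom mj t^{j-1}(1-t)^{m-j}\,dt=\frac1j$.

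For (b), let $v\in U$ be uniformly random. For $j<m$, a uniformly random $j$-element subset of $U\setminus\{v\}$ is a uniformly random $j$-element subset of $U$. Thus, by (a), the average of $\Phi_f(U\setminus\{v\})$ is $\sum_{j<m}\bar f_j(U)/j=\Phi_f(U)-f(U)/m$. Multiplying by $m$ gives (b).

For (c), the function $U\mapsto f(U\cap Z)$ is submodular for every fixed $Z$, and the expectation and the integral in \eqref{eq:pot} preserve the defining inequalities.
\end{proof}

\subsection{The LP-Based Algorithm}

Let $\T$ be the set of feasible tours that contain only big customers. Such a tour has at most $12$ customers, so $|\T|=O(n^{12})$. For $T\in\T$ and $U\subseteq V$, define
\[
f_T(U)\coloneqq\min\bigl\{c(T),\ p(U\cap V(T))\bigr\}
\qquad\text{and}\qquad
w(T)\coloneqq\Phi_{f_T}(V(T)).
\]
Thus $f_T(U)$ is the cost of the cheaper of two ways to handle $U\cap V(T)$: buying $T$ or paying the prices. The function $f_T$ is submodular, being a concave function of a sum of nonnegative weights. It depends only on $U\cap V(T)$, so \eqref{eq:pot} gives
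\begin{equation}\label{eq:local}
\Phi_{f_T}(U)=\Phi_{f_T}(U\cap V(T)).
\end{equation}

We use the configuration LP with weights $w(T)$ in place of the costs $c(T)$:
\begin{equation}\label{eq:lp}
\LP\coloneqq\min\Biggl\{\sum_{T\in\T}w(T)\,x_T\ :\ \sum_{T\in\T:\,v\in V(T)}x_T=1\ \ \forall\,v\in\Vb,\quad x\geq0\Biggr\}.
\end{equation}
The trivial tours give a feasible solution. Algorithm~\ref{alg} rounds an optimal one, keeping in $U$ the big customers that have not been handled yet.

\begin{algorithm}[ht]
\caption{The Potential-Based Algorithm for the Unsplittable CVRP}
\label{alg}
\small
\begin{algorithmic}[1]
\Require An instance and an $\alpha$-approximate TSP tour $\A$.
\Ensure Feasible tours whose customer sets partition $V$.
\State Compute an optimal solution $x^*$ of \eqref{eq:lp}, and let $g\coloneqq\sum_{T\in\T}x^*_Tf_T$.
\State Set $U\gets\Vb$, $\Vl\gets\emptyset$, and $\Tr\gets\emptyset$.
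\While{$U\neq\emptyset$}
\State Choose $T\in\T$ with $U\cap V(T)\neq\emptyset$ and $f_T(U)\leq\Phi_g(U)-\Phi_g(U\setminus V(T))$.\label{line:choose}
\If{$c(T)\leq p(U\cap V(T))$}
\State Shortcut $T$ to the customers in $U\cap V(T)$ and add the resulting tour to $\Tr$.
\Else
\State Add the customers in $U\cap V(T)$ to $\Vl$.
\EndIf
\State Set $U\gets U\setminus V(T)$.
\EndWhile
\State Apply Lemma~\ref{lem:itp} to $\A$ and $X=\Vl\cup\Vs$, obtaining a set of tours $\Ti$.
\State \Return $\Tr\cup\Ti$.
\end{algorithmic}
\end{algorithm}

\section{The Analysis}\label{sec4}

We first show that the loop spends at most $\LP$, and then compare $\LP$ with $\OPT$.

\subsection{The Cost of Rounding}

\begin{lemma}\label{lem:round}
A tour as required in line~\ref{line:choose} always exists. Algorithm~\ref{alg} runs in polynomial time, and at its end $c(\Tr)+p(\Vl)\leq\LP$.
\end{lemma}
\begin{proof}
Let $\emptyset\neq U\subseteq\Vb$, and put $s_v\coloneqq\Phi_g(U)-\Phi_g(U\setminus\{v\})$ for $v\in U$. The function $g$ is submodular, and by Lemma~\ref{lem:pot}(c) so is $\Phi_g$. Hence, if the customers of $U\cap V(T)$ are deleted from $U$ one at a time, the deletion of $v$ lowers $\Phi_g$ by at least $s_v$. Using the constraints of \eqref{eq:lp} and then Lemma~\ref{lem:pot}(b), we get
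\[
\sum_{T\in\T}x^*_T\bigl(\Phi_g(U)-\Phi_g(U\setminus V(T))\bigr)
\geq\sum_{T\in\T}x^*_T\sum_{v\in U\cap V(T)}s_v
=\sum_{v\in U}s_v
=g(U)
=\sum_{T\in\T}x^*_Tf_T(U).
\]
Tours that miss $U$ contribute $0$ to both ends, and the tours that meet $U$ have positive total $x^*$-value. So one of the latter satisfies the inequality in line~\ref{line:choose}.

An iteration increases $c(\Tr)+p(\Vl)$ by at most $f_T(U)$, and thus by at most the decrease of $\Phi_g(U)$. By linearity and \eqref{eq:local},
\begin{equation}\label{eq:eval}
\Phi_g(U)=\sum_{T\in\T}x^*_T\,\Phi_{f_T}(U\cap V(T)).
\end{equation}
The potential therefore starts at $\Phi_g(\Vb)=\sum_Tx^*_Tw(T)=\LP$ and ends at $0$, which proves the bound.

By Lemma~\ref{lem:pot}(a), each weight $w(T)$ and each term of \eqref{eq:eval} can be computed exactly from at most $2^{12}$ values of $f_T$. The LP has polynomial size and there are at most $n$ iterations, so the running time is polynomial.
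\end{proof}

\subsection{The Approximation Ratio}

For a feasible tour $Q$, let $Q_{\mathrm{big}}\in\T$ be the tour obtained by shortcutting its small customers. If $Q$ has no big customer, there is no such tour, and we read $w(Q_{\mathrm{big}})$ as $0$.

\begin{lemma}\label{lem:tour}
Every feasible tour $Q$ satisfies $w(Q_{\mathrm{big}})+p(V(Q)\cap\Vs)\leq\frac{37}{24}\,c(Q)$.
\end{lemma}
\begin{proof}
Let $Q$ have $m$ big customers, of total price $P$. The coefficients of $\rho_v$ in \eqref{eq:price} are nonnegative, $\rho_v\leq c(Q)$ for $v\in V(Q)$ by Lemma~\ref{lem:lb}, and the demands on $Q$ sum to at most $1$. Hence
\begin{equation}\label{eq:half}
\frac P2+p(V(Q)\cap\Vs)\leq\left(\frac{13}{12}-\frac m{24}\right)c(Q).
\end{equation}
This settles the case $m=0$, so let $m\geq1$ and $T\coloneqq Q_{\mathrm{big}}$.

The $j$-element subsets of $V(T)$ have average price $jP/m$, and $c(T)\leq c(Q)$. So the average of $f_T$ over these subsets is at most $\min\{jP/m,\ c(Q)\}$, and Lemma~\ref{lem:pot}(a) yields
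\[
w(T)\leq\sum_{j=1}^m\min\left\{\frac Pm,\ \frac{c(Q)}j\right\}.
\]
Bound the $j$-th term by $P/m$ if $j<\frac{m+1}2$, by $c(Q)/j$ if $j>\frac{m+1}2$, and by the mean of the two if $j=\frac{m+1}2$. With $q\coloneqq\lceil m/2\rceil$, for both $m=2q$ and $m=2q-1$ these bounds add up to $\frac P2+(H_{2q}-H_q)\,c(Q)$. Moreover,
\[
H_{2q}-H_q=\sum_{i=1}^q\left(\frac1{2i-1}-\frac1{2i}\right)\leq\frac12+\frac{q-1}{12}\leq\frac12+\frac{m-1}{24},
\]
since every term after the first is at most $\frac13-\frac14=\frac1{12}$. Therefore
\begin{equation}\label{eq:harm}
w(T)\leq\frac P2+\left(\frac12+\frac{m-1}{24}\right)c(Q).
\end{equation}
When \eqref{eq:half} and \eqref{eq:harm} are added, both $P$ and $m$ cancel, and the coefficient of $c(Q)$ is $\frac{13}{12}+\frac12-\frac1{24}=\frac{37}{24}$.
\end{proof}

\begin{theorem}\label{thm:main}
For the unsplittable CVRP with possibly asymmetric costs and arbitrary vehicle capacity, Algorithm~\ref{alg} turns an $\alpha$-approximate TSP tour, in deterministic polynomial time, into a solution of cost at most $\left(\alpha+\frac{37}{24}\right)\OPT$.
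\end{theorem}
\begin{proof}
All returned tours are feasible, and every customer lies on exactly one of them. The running time is given by Lemma~\ref{lem:round}. Let $\T^*$ be an optimal solution. The tours $Q_{\mathrm{big}}$ with $Q\in\T^*$ partition $\Vb$, so they form a feasible solution of \eqref{eq:lp}. Thus
\begin{align*}
c(\Tr)+c(\Ti)
&\leq c(\A)+c(\Tr)+p(\Vl)+p(\Vs) &&\text{(Lemma~\ref{lem:itp})}\\
&\leq c(\A)+\LP+p(\Vs) &&\text{(Lemma~\ref{lem:round})}\\
&\leq c(\A)+\sum_{Q\in\T^*}\bigl(w(Q_{\mathrm{big}})+p(V(Q)\cap\Vs)\bigr)\\
&\leq\alpha\cdot\OPT+\tfrac{37}{24}\,\OPT &&\text{(Lemmas~\ref{lem:lb} and~\ref{lem:tour})},
\end{align*}
as claimed.
\end{proof}

\begin{remark}
Lemma~\ref{lem:tour} holds with equality for two kinds of fully loaded tours whose customers share one location: those with exactly one big customer, of demand $\frac12$, and those with exactly three, each of demand $\frac7{26}$. The value $\delta=\frac1{13}$ was chosen to balance the cases $m=1$ and $m=3$.
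\end{remark}

\section{Conclusion}\label{sec5}

We have shown that one rounding of a configuration LP, followed by one tour partition, gives a deterministic ratio of $\alpha+\frac{37}{24}$ for the unsplittable CVRP with asymmetric costs. This contains the randomized and deterministic guarantees of \citet{ZX26} for both general and fixed capacity.

Two questions remain. First, our LP has $O(n^{12})$ variables, and it would be useful to reach the same ratio faster. Second, for symmetric costs the ratio $\frac52$ of \citet{Wang26} is better than ours. We do not know whether a potential argument can also shorten its proof.

\end{document}
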